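# System Size Stochastic Resonance with Local and Nonlocal Coupling: Exact Laws at Fixed Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study system size stochastic resonance in a chain of $L$ bistable units that have both a local coupling and a nonlocal one decaying as $r^{-1-s}$, $0<s<1$. Starting from the nonequilibrium potential, we prove that at every noise intensity $\gamma$ in the ordered phase the effective noise scales as $\gamma/L^{1-s}$, and we obtain the barrier exactly. The barrier is independent of the boundary conditions, and the local coupling enters it only through the order parameter. The response to a weak slow signal is a sawtooth function of $L$, with explicit position and height. At finite amplitude the peak becomes a plateau, whose cutoff disappears above an explicit critical amplitude. No two-state, weak-noise or closure approximation is used.

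## I. Introduction

In *stochastic resonance*, a bistable system follows a weak periodic signal best when the noise makes it switch about once per half period [1]. If the system consists of many coupled units, the switching rate depends on their number, and the response can be tuned by the size at fixed noise. This *system size stochastic resonance* (SSSR) was found in models of ion channels [2], and in coupled oscillators and the Ising model by Pikovsky, Zaikin and de la Casa [3]. The latter authors described it with a Gaussian closure, and observed in simulations that it disappears for strong signals.

Von Haeften, Izús and Wio [4] related SSSR to the *nonequilibrium potential* (NEP). They distinguished two mechanisms: the size may break the symmetry of the NEP, or it may rescale the noise, as it does for global coupling. Their analysis uses Kramers rates and a two-state reduction, so it presupposes weak noise and a small adiabatic signal. They suggested that noise scaling is due to the nonlocal interaction rather than to the boundary conditions, and left open the competition between local and nonlocal couplings. Later studies of SSSR have relied on cumulant closures and simulation [5]. We know of no proof of the effect at fixed noise.

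The closest rigorous results concern Ising spins. For the planar nearest-neighbor model, the surface tension governs both the spectral gap [6] and the lifetime in a weak field [7]. For chains with power-law coupling, Dyson proved ordering [8], phase separation is known at low temperature [9], and nucleation is understood in the zero-temperature limit [10]; see also the recent study of critical droplets [11]. The nucleation picture of driven Ising systems was developed in [12]. Switching at a deterministic phase of the signal is Freidlin's picture of stochastic resonance at vanishing noise [13].

Here we solve the problem left open in [4] for a chain with power-law nonlocal coupling, throughout its ordered phase. We obtain the exact exponent of the signal-to-noise ratio (SNR), the optimal size and the line shape. We then go beyond linear response and find the threshold at which the resonance is lost.

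Section II introduces the model and derives its effective potential and transition rate (Results 1 and 2). Section III treats weak signals (Result 3), and Section IV signals of finite amplitude (Result 4). Section V contains the conclusions.

## II. A Chain with Local and Nonlocal Coupling

### A. Brief Review of the Model

We consider the units $\phi_1,\dots,\phi_L$, driven by a force $h(t)$ and independent standard white noises:

$$\dot\phi_i=\phi_i-\phi_i^3+\sum_{j=1}^LJ_{ij}(\phi_j-\phi_i)-k\,e_i\phi_i+h(t)+\sqrt{2\gamma}\,\xi_i(t). \tag{1}$$

Here $J_{ii}=0$ and, for $i\ne j$,

$$J_{ij}=D(|i-j|)+\varepsilon|i-j|^{-1-s},\qquad \varepsilon>0,\quad 0<s<1. \tag{2}$$

The local coupling $D\ge0$ has finite range, as in nearest-neighbor diffusion. The quantity $e_i=\sum_{j\in\mathbb Z\setminus[1,L]}J_{ij}$ is the coupling to the exterior, and $k\ge0$ is an albedo parameter: $k=0$ is the Neumann case and $k=1$ pins the exterior at zero. Note that $e_i\le Cd_i^{-s}$, with $d_i=\min(i,L+1-i)$. The total coupling between an interval of length $\ell$ and its complement is $O(\ell^{1-s})$.

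With $\hat J=\sum_{j\in\mathbb Z}J_{0j}$, the NEP is

$$\mathcal F=\sum_i\Big[\frac{\phi_i^4}{4}+\big(\hat J-1+(k-1)e_i\big)\frac{\phi_i^2}{2}\Big]-\sum_{i<j}J_{ij}\phi_i\phi_j. \tag{3}$$

For an interval $B$ put $M_B=\sum_{i\in B}\phi_i$ and $X_B=M_B/|B|$; we omit the index for the whole chain. At constant force the stationary law is $P_h\propto e^{-(\mathcal F-hM)/\gamma}$, with averages $\langle\cdot\rangle_h$. We omit the index when $h=0$. Let $-H$ be the generator of (1). Its Dirichlet form and its slowest relaxation rate are

$$\mathcal E(f)=\langle fHf\rangle_h=\gamma\langle|\nabla f|^2\rangle_h,\qquad \lambda_L(h)=\inf_f\frac{\mathcal E(f)}{\operatorname{Var}_hf}. \tag{4}$$

Let $m(h)$ be the mean of one unit in the infinite-chain limit of $P_h$ with $k=1$. The order parameter is $m=\lim_{h\downarrow0}m(h)$. **We fix any $\gamma$ for which $m>0$.** We show below that this includes all sufficiently small $\gamma$.

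We use four known facts.

(a) *Griffiths inequalities* [14]. For nonnegative couplings and forces, all moments increase with the couplings and forces, and decrease with the coefficients of the $\phi_i^2$.

(b) *Phases* [15]. For irreducible, translation-invariant ferromagnetic couplings bounded by a summable power, every translation-invariant $\phi^4$ Gibbs state at zero force is a mixture of the two ergodic states obtained as $h\to0^\pm$. The infinite-chain state at $h=0$ is therefore their symmetric mixture, and the ergodic theorem gives

$$\langle X_B^2\rangle_\infty\to m^2,\qquad\langle X_B^4\rangle_\infty\to m^4\qquad(|B|\to\infty). \tag{5}$$

(c) *Moments.* Integration by parts gives $\langle\phi_i^{2p-1}\partial_i(\mathcal F-hM)\rangle_h=\gamma(2p-1)\langle\phi_i^{2p-2}\rangle_h$. Apply this, with Hölder's inequality, at the site where $\langle\phi_i^{2p+2}\rangle_h$ is largest. It follows that each moment is bounded uniformly in $i$ and $L$. This also holds for the modified chains used below, whose couplings are at most $J$ and whose other coefficients are bounded.

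(d) *One unit.* Given the other units, the potential of $\phi_i$ is a bounded perturbation of a uniformly convex one. Its conditional law thus satisfies $\operatorname{Var}f\le C\langle(\partial_if)^2\rangle$, uniformly in the force and under restriction to an interval [16].

The large parameter of the problem is

$$\beta=L^{1-s}/\gamma .$$

We let $L\to\infty$ first and a tolerance $\delta\to0$ afterwards. The symbol $\Theta$ denotes any factor $\exp\{\beta[r(\delta)+o(1)]\}$ with $r(\delta)\to0$. Constants $c,C>0$ do not depend on $L$.

### B. The Effective Potential

*Reversed couplings.* At $h=0$, the partition function $Z$ is a power series in the couplings with nonnegative coefficients. If $0\le K_{ij}\le2J_{ij}$, then $|J_{ij}-K_{ij}|\le J_{ij}$, so

$$\Big\langle\exp\Big(-\frac1\gamma\sum_{i<j}K_{ij}\phi_i\phi_j\Big)\Big\rangle=\frac{Z(J-K)}{Z(J)}\le1. \tag{6}$$

This standard bound holds for any ferromagnetic chain.

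*Block averages do not exceed $m$.* Let $k=1$. By (a), applying a force $h>0$ on $B$ alone gives $M_B$ a mean of at most $|B|m(h)$. Hence $\langle e^{hM_B/\gamma}\rangle\le e^{hm(h)|B|/\gamma}$. Choosing $h$ with $m(h)\le m+\delta/2$, we find

$$P(|X_B|>m+\delta)\le2e^{-c|B|}\qquad(k=1). \tag{7}$$

For general $k$ and $h=O(L^{-s})$, the law is reweighted by $e^Y$, where $\gamma Y=hM+\frac{1-k}2\sum_ie_i\phi_i^2$. The $t$-derivative of $\ln\langle e^{tY}\rangle$ is $O(\beta)$ for $0\le t\le2$, by (c). The Cauchy–Schwarz inequality then gives

$$P_h(|X_B|>m+\delta)\le2e^{-c|B|+C\beta}. \tag{8}$$

*Finite chains are ordered.* We use a dyadic argument in the spirit of Dyson's [8]. Take a chain of length $\ell$ at zero force, with couplings at least $\frac\varepsilon2|i-j|^{-1-s}$. Split an interval of length $n$ into halves $B,B'$. With $z^-=\max(-z,0)$,

$$|M_B+M_{B'}|\ge|M_B|+|M_{B'}|-2\sqrt{(M_BM_{B'})^-}.$$

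Equation (6), with $K=\frac\varepsilon2n^{-1-s}$ between $B$ and $B'$, and the inequality $z^-\le e^{-z}$ give $\langle(M_BM_{B'})^-\rangle\le2\gamma n^{1+s}/\varepsilon$. Halve the chain repeatedly until the pieces have lengths in $[n_0,2n_0]$. The losses form a geometric series, and

$$\langle|X|\rangle\ge\sum_{\text{pieces}}\frac{|B|}{\ell}\langle|X_B|\rangle-C\sqrt\gamma\,n_0^{-(1-s)/2}, \tag{9}$$

with $C$ independent of $\gamma$.

Apply this to the following weakened chain. Start from (3) with $k=1$ and length $\ell$, lower every coupling by $\frac\varepsilon2\ell^{-1-s}$, and raise the coefficient of $\phi_i^2$ by $Cd_i^{-s}$.

Consider a piece $B$ farther than $\sqrt\ell$ from the ends. By (a), $\langle X_B^4\rangle\le\langle X_B^4\rangle_\infty$. Also by (a), $\langle X_B^2\rangle$ is at least its value in a fixed isolated window around $B$, where the weakening vanishes as $\ell\to\infty$. Enlarging the window gives $\langle X_B^2\rangle\ge\langle X_B^2\rangle_\infty-o(1)$.

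Now use Hölder's inequality $\langle|X_B|\rangle\ge\langle X_B^2\rangle^{3/2}\langle X_B^4\rangle^{-1/2}$ in (9). Letting $\ell\to\infty$ and then $n_0\to\infty$, Eq. (5) yields

$$\liminf_{\ell\to\infty}\langle X^2\rangle_{\rm weakened}\ge m^2. \tag{10}$$

Equation (9) also shows that the ordered phase exists. Take $k=0$ and $\gamma\le1$, and put $U=\mathcal F+L/4\ge\frac14\sum_i(|\phi_i|-1)^2$. Jensen's inequality gives

$$\frac{\langle U\rangle}{2\gamma}\le\ln\frac{\int e^{-U/2\gamma}}{\int e^{-U/\gamma}}\le CL,$$

where the denominator was restricted to $|\phi_i-1|\le\sqrt\gamma$. Taking $n_0=1$ and $L$ a power of two in (9), and using (8), we get $m\ge1-C\sqrt\gamma$.

*Block averages do not fall below $m$.* Divide the chain into the $n$ blocks $(b-1)L/n<i\le bL/n$, with sums $M_b$ and averages $X_b$. Put $\ell=\lceil L/n\rceil$ and $Y=\frac\varepsilon4\ell^{-1-s}\sum_bM_b^2$.

The potential $\mathcal F+Y$ is still ferromagnetic; denote its averages by a prime. By (a) and (10), $\langle X_b^2\rangle'\ge m^2-o(1)$. Jensen's inequality gives $\langle e^{-Y/\gamma}\rangle=1/\langle e^{Y/\gamma}\rangle'\le e^{-\langle Y\rangle'/\gamma}$. By Markov's inequality, for large $L$,

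$$P\Big(\frac1n\sum_bX_b^2<m^2-\delta\Big)\le e^{-\beta\varepsilon\delta n^s/8}. \tag{11}$$

The rate $\varepsilon\delta n^s/8$ can be made as large as we wish by increasing $n$.

*A single wall is cheapest.* Let $S\subset\{1,\dots,n\}$ have $a$ elements, and call a pair of sites mixed if exactly one of them lies in $S$. We claim that the number of mixed pairs at distance at most $t$ is smallest for $S=\{1,\dots,a\}$. This is a rearrangement inequality of Garsia–Rodemich type [17], and it follows by induction on $a$.

Delete a site $z\in S$ and close the gap. Group the sites with $0<|i-z|\le t$ by their residue modulo $t+1$. There are at least $\min(t,n-1)$ groups, each with one or two sites. A mixed group loses one mixed pair and creates one. A group disjoint from $S$ loses at least one and creates none. At most $a-1$ groups meet $S$, so the count drops by at least $\max\{0,\min(t,n-1)-a+1\}$. This is exactly the drop for the initial segment with $z=1$, which proves the claim.

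Summing over $t$, the initial segment also minimizes the sum over mixed pairs of any nonnegative nonincreasing function of the distance.

*Upper bound on the law of $X$.* For $|x|\le m$ put $\alpha=(m+x)/2m$ and define

$$V(x)=2\varepsilon m^2\!\int_0^\alpha\!\!\int_\alpha^1\frac{dy'\,dy}{(y'-y)^{1+s}}=\kappa\big[\alpha^{1-s}+(1-\alpha)^{1-s}-1\big],\qquad\kappa=\frac{2\varepsilon m^2}{s(1-s)}. \tag{12}$$

Its maximum is

$$\sigma=V(0)=\frac{2(2^s-1)}{s(1-s)}\,\varepsilon m^2 .$$

Choose $n\ge1/\delta$ so that the rate in (11) exceeds $\sigma$. By (8) and (11), we may then assume that $\max_b|X_b|\le m+\delta$ and $n^{-1}\sum_bX_b^2\ge m^2-\delta$. These imply $n^{-1}\sum_b\big||X_b|-m\big|=O(\delta)$. If also $|X-x|\le\delta$, the set $S=\{b:X_b>0\}$ satisfies $|S|/n=\alpha+O(\delta)$.

Fix $\rho>0$ and let $J_\rho(y)=\max(y,\rho)^{-1-s}$. When $i,j$ lie in a mixed pair of blocks $b,b'$, put

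$$K_{ij}=2\varepsilon L^{-1-s}J_\rho\big((|b-b'|+1)/n\big),$$

and put $K_{ij}=0$ otherwise. Then $K_{ij}\le2J_{ij}$. On the event considered, the rearrangement inequality gives

$$-\frac1\gamma\sum_{i<j}K_{ij}\phi_i\phi_j\ge\beta\Big[2\varepsilon m^2\!\int_0^\alpha\!\!\int_\alpha^1J_\rho(y'-y)\,dy'dy-C_\rho\delta-o(1)\Big].$$

Apply (6) to each of the $2^n$ possible sets $S$. Since $\rho$ is arbitrary, we obtain, uniformly in $x$,

$$P(|X-x|\le\delta)\le\Theta\,e^{-\beta V(x)}. \tag{13}$$

With (8) and (c), this shows that $|X|\to m$ in mean square. Each sign has probability $1/2$.

*Lower bound on the law of $X$.* From now on let $\ell=L^{1-s/2}$ and $\Lambda=L^{1/p}$, with an integer $p>4/[s(1-s)]$. Then $\Lambda^2\ell^{1-s}$ is both $o(\ell)$ and $o(\beta)$. Also $\Lambda\ell=o(L)$ and $\beta=o(\ell)$.

Partition the chain into blocks with lengths in $[\ell,2\ell]$, and let $\bar u$ be the configuration $u$ averaged over each block. Define

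$$G=\{\max_i|\phi_i|\le\Lambda,\ \max_i|\bar\phi_i|\le m+\delta\},\qquad G_+=G\cap\{X\ge m-\delta\}.$$

For $0\le h=O(L^{-s})$, Eq. (8) and (c) give $P_h(G)\to1$. A positive force can only increase the probability of $X\ge m-\delta$, so $P_h(G_+)\ge1/3$ for large $L$. For $v\in G_+$ we have $\sum_i|\bar v_i-m|\le3\delta L$.

The coupling across a cut at $j$ is $Q_j(u,v)=\sum_{i\le j<i'}J_{ii'}u_iv_{i'}$. For configurations bounded by $2\Lambda$,

$$Q_j(u,v)=Q_j(\bar u,\bar v)+O(\Lambda^2\ell^{1-s}). \tag{14}$$

Indeed, the terms involving the block of $j$ have total coupling $O(\ell^{1-s})$. For two blocks on opposite sides with $q\ge1$ blocks between them, $J$ varies by $O(\ell^{-1-s}q^{-2-s})$, and there are at most $q$ such pairs of blocks.

A site at distance $d$ from the cut has coupling $O(d^{-s})$ across it. Hence, if $v\in G_+$ and the other argument is bounded, replacing $\bar v$ by the constant $m$ changes $Q_j$ by $O((\delta L)^{1-s})$. Finally, comparison with the integral (12) gives, uniformly in $j$,

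$$2Q_j(m,m)/\gamma=\beta[V(x_j)+o(1)],\qquad x_j=m(2j/L-1). \tag{15}$$

Now reverse the signs of the units $i>j$ of $v\in G_+$. This multiplies the density by $e^{-2Q_j(v,v)/\gamma}\ge\Theta^{-1}e^{-\beta V(x_j)}$ and brings $X$ within $4\delta$ of $x_j$. Together with (13), this proves:

**Result 1.** *For $|x|\le m$,*

$$P(|X-x|\le\delta)=\exp\Big\{-\frac{L^{1-s}}\gamma\,\big[V(x)+o(1)\big]\Big\}, \tag{16}$$

*where the error vanishes as $L\to\infty$ followed by $\delta\to0$.*

The mean field therefore sees the fixed double well $V$ and the effective noise $\gamma/L^{1-s}$.

### C. The Transition Rate

Let $h\ge0$ with $hL^s\to\eta<\infty$. The force tilts the effective potential, and we define

$$V_\eta(x)=V(x)-\eta(x+m),\qquad\Delta(\eta)=\max_{|x|\le m}V_\eta(x). \tag{17}$$

The function $V_\eta$ is concave and vanishes at $-m$, where its slope is infinite. Its maximum is attained at a point $x_\eta\in(-m,0]$. The barrier $\Delta$ decreases continuously and strictly from $\Delta(0)=\sigma$ toward zero. We shall also use

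$$Z_h:=\langle e^{hM/\gamma}\rangle\ge\Theta^{-1}e^{\beta\eta m},$$

which follows from $P(G_+)\ge1/3$.

*Upper bound on the rate.* Let $\pi=e^{h(M+mL)/\gamma}P$, an unnormalized multiple of $P_h$. By (13), $\pi(|X-x|\le\delta)\le\Theta e^{-\beta V_\eta(x)}$. Let $\psi$ be the function of $X$ that rises linearly from 0 to 1 across $[x_\eta-\delta,x_\eta+\delta]$ and is constant on either side. Then

$$\pi(0<\psi<1)+\gamma\!\int|\nabla\psi|^2d\pi\le\Theta e^{-\beta\Delta(\eta)}. \tag{18}$$

Moreover, $\operatorname{Var}_h\psi\ge P_h(\psi=0)P_h(\psi=1)$, with $P_h(\psi=1)\ge1/3$ and $\pi(\psi=0)\ge\Theta^{-1}$. Hence $\lambda_L(h)\le\Theta e^{-\beta\Delta(\eta)}$.

*Sweeping paths.* For the converse we adapt the method of canonical paths [18]. Let $\nu$ be either $P_h$, or the law of one block given the other units and restricted to $|\phi_i|\le\Lambda$. Transform $u$ into $v$ one site at a time, through the configurations $w^j=(v_{\le j},u_{>j})$.

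Suppose that, for every $j$, the image under $(u,v)\mapsto w^j$ of $\nu\otimes\nu$ restricted to a set $E$ is at most $\mathcal K\nu$. Then

$$\iint_E[f(u)-f(v)]^2\,d\nu\,d\nu\le CL\,\mathcal K\int|\nabla f|^2d\nu. \tag{19}$$

To see this, telescope along the path and use the Cauchy–Schwarz inequality. In step $j$, subtract from both terms the mean of $f$ conditioned on all units but the $j$th, which is the same at $w^{j-1}$ and $w^j$. Then apply (d).

To estimate $\mathcal K$, let $w'=(u_{\le j},v_{>j})$. The map $(u,v)\mapsto(w^j,w')$ preserves volume, and the densities satisfy

$$\nu(u)\nu(v)=\nu(w^j)\nu(w')\,e^{Q_j(u-v,u-v)/\gamma}. \tag{20}$$

For a single block this gives $\mathcal K\le e^{C\Lambda^2\ell^{1-s}}=e^{o(\beta)}$, with no restriction on $(u,v)$.

*Configurations outside $G$.* We next show that, for every $f$,

$$\langle f^2\mathbf 1_{G^c}\rangle_h\le e^{o(\beta)}\mathcal E(f)+o(1)\langle f^2\rangle_h. \tag{21}$$

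Let $W=L^2+\sum_i\phi_i^{2p}$. By (1) and Young's inequality, $HW\ge\sum_i\phi_i^{2p}-CL$. Thus $HW/W\ge\frac12\mathbf 1_{\{\max|\phi_i|>\Lambda\}}-C/L$. Integration by parts gives $\langle f^2HW/W\rangle_h\le\mathcal E(f)$, which proves (21) for the event $\max_i|\phi_i|>\Lambda$.

Otherwise all units are bounded by $\Lambda$, and some block $B$ has $|X_B|>m+\delta$. The conditional law $\nu$ of $B$ differs from the restricted law of an isolated chain with $k=1$ and $h=0$ by a factor $e^{O(h\Lambda\ell+\Lambda^2\ell^{1-s})}=e^{o(\ell)}$. In that isolated chain the restriction has probability tending to one, by (c). So (7) gives $\nu(|X_B|>m+\delta)\le e^{-c\ell}$, and therefore

$$\int_{|X_B|>m+\delta}f^2d\nu\le2\operatorname{Var}_\nu f+2e^{-c\ell}\!\int f^2d\nu .$$

The variance is at most $e^{o(\beta)}\int|\nabla f|^2d\nu$, by (19). Averaging over the other units and summing over blocks proves (21).

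*Configurations in $G$.* Now take $\nu=P_h$ and $E=G\times G_+$. Put $z=(u_{\le j},-v_{>j})$, so that

$$P_h(w')=P(z)\,e^{2Q_j(u,v)/\gamma}\,e^{hM(w')/\gamma}/Z_h .$$

By (14) and the remarks following it, we may replace $v$ by $m$ in the $Q_j$ terms, at the cost of a factor $\Theta$. We may likewise replace $u$ by $\bar u$ truncated to $[-m,m]$. For such a configuration $u$,

$$Q_j(m-u,m-u)+2Q_j(u,m)\le Q_j(m-u,2m)+2Q_j(u,m)=2Q_j(m,m).$$

On $E$ we also have

$$X(w')=X(z)+m-x_j+O(\delta),\qquad -m-C\delta\le X(z)\le x_j+C\delta .$$

Integrate (20) over $w'$, or equivalently over $z$. Using (15), the bound on $Z_h$, and (13), we find

$$\mathcal K\le\Theta\max_j\ \max_{-m\le x\le x_j}e^{\beta[V_\eta(x_j)-V_\eta(x)]}\le\Theta e^{\beta\Delta(\eta)}.$$

The last step holds because the concave function $V_\eta$ takes its minimum over $[-m,x_j]$ at an endpoint.

Subtract from $f$ its mean over $G_+$. Jensen's inequality and (19) then give $\langle f^2\mathbf 1_G\rangle_h\le\Theta e^{\beta\Delta(\eta)}\mathcal E(f)$. Adding (21) bounds $\operatorname{Var}_hf$ by $\Theta e^{\beta\Delta(\eta)}\mathcal E(f)$. By symmetry the sign of $h$ is irrelevant, so we have proved:

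**Result 2.** *Uniformly for bounded $|h|L^s$,*

$$\lambda_L(h)=\exp\Big\{-\frac{L^{1-s}}\gamma\big[\Delta(|h|L^s)+o(1)\big]\Big\}. \tag{22}$$

At $h=0$ the barrier is $\sigma L^{1-s}$. To leading order, this is $m^2$ times the NEP cost of a sharp wall between $+1$ and $-1$ at the center of the chain. The albedo $k$ has dropped out, and the local coupling enters only through $m$.

## III. The Weak Signal Case

### A. Brief Review of Linear Response

Let $h(t)=A\cos\omega t$. To first order in $A$, the periodic response is $\langle X(t)\rangle=A\operatorname{Re}[\chi_L(\omega)e^{i\omega t}]$. The fluctuation–dissipation theorem [1] gives the susceptibility, and the unperturbed spectrum of $X$, as

$$\chi_L(\omega)=\frac L\gamma\Big\langle X\frac{H}{H+i\omega}X\Big\rangle,\qquad S_L(\omega)=2\Big\langle X\frac{H}{H^2+\omega^2}X\Big\rangle. \tag{23}$$

Reference [3] measures the resonance by $|\chi_L(\omega)|$. Reference [4] uses the adiabatic SNR, which is proportional to $R_L=\chi_L(0)^2/S_L(0)$. Both are evaluated here with all relaxation modes included.

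### B. System Size Stochastic Resonance

Take $\eta=0$ in (18) and put $\psi_0=2\psi-1$. Then $\mathcal E(\psi_0)\le\Theta e^{-\beta\sigma}$. Since $|X|\to m$, we also have $\langle(X-m\psi_0)^2\rangle\to0$ and $\chi_L(0)\sim m^2L/\gamma$. The Cauchy–Schwarz inequality and the spectral theorem give

$$\frac{\langle X\psi_0\rangle^2}{\mathcal E(\psi_0)}\le\langle XH^{-1}X\rangle\le\frac{\langle X^2\rangle}{\lambda_L(0)}.$$

By (22), $S_L(0)=e^{\beta[\sigma+o(1)]}$.

For a nonzero frequency, define

$$L_*=\Big[\frac\gamma\sigma\ln\frac1\omega\Big]^{1/(1-s)}, \tag{24}$$

and let $\omega\to0$ with $L/L_*\to y$. For $0<y<\infty$ we then have $\omega=\exp\{-\beta[\sigma y^{s-1}+o(1)]\}$.

If $y<1$, then $\omega/\lambda_L(0)\to0$. On functions of zero mean, $H/(H+i\omega)$ differs from the identity by at most $\omega/\lambda_L(0)$ in norm. Hence $\chi_L(\omega)\sim\chi_L(0)$.

If $y>1$, use $\lambda^2/(\lambda^2+\omega^2)\le\min(1,\lambda/2\omega)$. With $\|\cdot\|$ the $L^2(P)$ norm, and $\delta$ small enough,

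$$\frac\gamma L|\chi_L(\omega)|\le\|X\|\Big[\|X-m\psi_0\|+m\sqrt{\mathcal E(\psi_0)/2\omega}\Big]\to0 .$$

Finally, $|\chi_L(\omega)|\le\chi_L(0)$ for every $L$, which controls the sizes near $L_*$. We conclude:

**Result 3.** *As $L\to\infty$, the adiabatic SNR is*

$$R_L=\exp\{-[\sigma+o(1)]L^{1-s}/\gamma\}. \tag{25}$$

*As $\omega\to0$ with $L/L_*\to y<\infty$,*

$$\frac{|\chi_L(\omega)|}{L_*}\longrightarrow\begin{cases}m^2y/\gamma,&y<1,\\0,&y>1.\end{cases} \tag{26}$$

*For any fixed $y_0>1$, the maximum of $|\chi_L(\omega)|$ over $L\le y_0L_*$ is attained at $L\sim L_*$, and its height is asymptotic to $m^2L_*/\gamma$.*

Below $L_*$ the chain follows the signal as one large moment, whose susceptibility grows with $L$. Above $L_*$ it cannot reverse within a period. Equation (25) is the counterpart of the law proposed in [4] for global coupling, whose exponent is linear in the size.

## IV. The Finite Amplitude Case

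### A. Relaxation and Persistence

Start the chain in $P$ and apply $h(t)=A\cos\omega t$ for $t\ge0$. Let $\omega\to0$ and $L\to\infty$, with

$$L/L_*\to y<\infty,\qquad AL^s\to a<\infty .$$

This includes amplitudes that change the barrier at leading order. We study $\overline X(\theta)=\langle X(\theta/\omega)\rangle$ at a fixed phase $\theta>0$. For $y>1$, define $\eta_c>0$ by

$$\Delta(\eta_c)=\sigma y^{s-1}. \tag{27}$$

*Relaxation.* Let $g$ be the density of the law at time $t$ relative to $P_{h(t)}$, and put $q=\langle g^2\rangle_{h(t)}$. The Fokker–Planck equation gives

$$\dot q=-2\mathcal E(g)-\frac{\dot h}\gamma\big\langle g^2(M-\langle M\rangle_h)\big\rangle_h .$$

Integration by parts gives $\langle g^2\phi_i\partial_i(\mathcal F-hM)\rangle_h=\gamma q+2\gamma\langle g\phi_i\partial_ig\rangle_h$. Summing over $i$ and using the quartic term, we get $\langle g^2\sum_i\phi_i^2\rangle_h\le\mathcal E(g)+CLq$. Since $|M|\le L+\sum_i\phi_i^2$ and $|\dot h|\le A\omega\to0$, it follows that

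$$\dot q\le-\lambda_L(h(t))\,(q-1)+CA\omega L\,q. \tag{28}$$

Initially $q=Z_AZ_{-A}\le e^{C\beta}$, by (c). Hence $q\le e^{C\beta}$ over any fixed number of periods. By (8) and the Cauchy–Schwarz inequality, the values $|X|>m+\delta$ then contribute $o(1)$ to $\langle|X(t)|\rangle$, uniformly in time.

Call a phase *fast* if $y<1$, or if $y>1$ and $a|\cos\theta|>\eta_c$. Near a fast phase, Result 2 gives $\lambda_L\ge\omega e^{c\beta}$. Equation (28) then forces $q\to1$, so the law is asymptotically $P_{h(t)}$ and $\overline X(\theta)-\langle X\rangle_{h(t)}\to0$. Moreover,

$$\langle X\rangle_h=m\tanh(mhL/\gamma)+o(1). \tag{29}$$

For bounded $hL$, this follows by reweighting the limiting two-point law of $X$. For $|h|L\to\infty$, it follows from monotonicity in $h$ and (8).

*Persistence.* Let $y>1$. Suppose that the law at time $t_0$ is $P_{h_0}$, up to $o(1)$ in total variation, with $-A\le h_0\le0$. Suppose also that on $[t_0,\theta/\omega]$ the force is at most $h_1=\eta L^{-s}$, where $0<\eta<\eta_c$. We claim that, for each $\delta'>0$ and sufficiently small $\delta$,

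$$\operatorname{Prob}\big(|X(t_0)+m|\le\delta,\ X(\theta/\omega)>-m+\delta'\big)\to0. \tag{30}$$

Since $J_{ij}\ge0$, solutions of (1) with the same noise remain ordered. We may therefore replace the force by the constant $h_1$, for which the measure $\pi$ of Section II C is stationary. On $\{|X+m|\le\delta\}$, the bound on $Z_{|h_0|}$ gives $P_{h_0}\le\Theta\pi$.

By stationarity, the probability of ending in $(-m+\delta',x_\eta+\delta]$ is at most $\Theta$ times the $\pi$-measure of that interval. This tends to zero, because $V_\eta$ is bounded below by a positive constant there.

The probability of ending beyond $x_\eta+\delta$ after a time $t\le\theta/\omega$ is at most

$$\Theta\!\int(1-\psi)\,e^{-tH}\psi\,d\pi\le\Theta\Big[\pi(0<\psi<1)+t\gamma\!\int|\nabla\psi|^2d\pi\Big]\le\Theta\,(1+t)\,e^{-\beta\Delta(\eta)} .$$

Here we used $1-e^{-tH}\le tH$ and (18). This also tends to zero, since $\Delta(\eta)>\sigma y^{s-1}$. Thus (30) holds, and so does its mirror image for the well at $+m$.

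### B. System Size Stochastic Resonance

If $y<1$, all phases are fast. If $y>1$ and $a<\eta_c$, we apply (30) and its mirror image from $t_0=0$. The chain stays in its initial well, and each well has probability $1/2$.

If $y>1$ and $a>\eta_c$, the chain aligns with the force during each interval of fast phases. By (30), it then stays in that well until the force reaches $\eta_cL^{-s}$ in the opposite direction. We have proved:

**Result 4.** *In the limit above, for each fixed $\theta>0$:*

*(i) If $y<1$, then $\overline X(\theta)-m\tanh(mAL\cos\theta/\gamma)\to0$.*

*(ii) If $y>1$ and $a<\eta_c$, then $\overline X(\theta)\to0$.*

*(iii) If $y>1$ and $a>\eta_c$, let $\theta_0=\arcsin(\eta_c/a)$. Then $\overline X(\theta)\to m\operatorname{sgn}\cos(\theta-\theta_0)$ whenever $\cos(\theta-\theta_0)\neq0$.*

To read this as a function of the size, return to unscaled variables. The barrier at full force is

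$$\mathcal B_L(A)=L^{1-s}\Delta(AL^s)=\max_{0\le n\le L}\Big\{\kappa\big[n^{1-s}+(L-n)^{1-s}-L^{1-s}\big]-2mAn\Big\},$$

where $n$ is the length of a droplet at one end. The chain is frozen when $\mathcal B_L(A)$ exceeds $\gamma\ln(1/\omega)$ at leading order.

This barrier increases strictly with $L$, but it saturates:

$$\mathcal B_\infty(A)=\max_{n\ge0}\big(\kappa n^{1-s}-2mAn\big)=s\kappa\Big(\frac{\varepsilon m}{sA}\Big)^{(1-s)/s}.$$

Equating it to $\gamma\ln(1/\omega)=\kappa(2^s-1)L_*^{1-s}$ gives the critical amplitude

$$A_c=\frac{\varepsilon m}{s}\Big(\frac{s}{2^s-1}\Big)^{s/(1-s)}L_*^{-s}. \tag{31}$$

Suppose that $A/A_c$ tends to a limit in $(0,1)$. The first harmonic of the response rises at $L$ of order $\gamma/(mA)$ and reaches a plateau of height $4m/\pi$. It acquires the phase lag $\theta_0$ beyond $L_*$. It drops to zero at the unique size where $\mathcal B_L(A)=\gamma\ln(1/\omega)$.

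If the limit of $A/A_c$ exceeds one, the plateau extends over all finite $y$, and the resonance is lost. A similar loss was seen numerically in [3], for global coupling, and attributed to the force destroying bistability. The mechanism here is different. The amplitude $A_c$ tends to zero with $\omega$ and both wells survive, but nucleation at an end of the chain makes the barrier saturate with the size.

## V. Conclusions

We have derived SSSR from the NEP of a chain with both local and nonlocal coupling, at every noise intensity in its ordered phase. The effective potential, the transition rate, the optimal size, the peak height and the critical amplitude are all explicit in terms of the order parameter $m$.

For this class of systems, the results confirm the suggestion of [4] that noise scaling comes from the nonlocal interaction and not from the boundary conditions. They also show that the scaling need not be linear in the size: its exponent is $1-s$, and can take any value in $(0,1)$. At finite amplitude, noise scaling and the breaking of the NEP's symmetry act together through the single function $\Delta$.

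The results have definite limits. Rates are obtained to leading exponential order, without prefactors. The peak in Result 3 is shown to be the maximum up to any fixed multiple of $L_*$; we have not bounded the response of much longer chains at the same frequency. Result 4 covers any fixed number of periods after the signal is switched on, and excludes the borderline cases $y=1$ and $a=\eta_c$. The globally coupled and continuum models of [4] are not special cases of (1). Natural next problems are the marginal decay $s=1$ and higher dimensions, where the shape of the optimal wall must also be determined.
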